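\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{span}}

\title[Cyclic subspaces and the Gelfand-Zeitlin system]{Cyclic subspaces and the orthogonal Gelfand-Zeitlin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give short linear algebra proofs of the main theorems of Colarusso and Evens on the Gelfand-Zeitlin system of $\fso(n,\C)$. We obtain a regular element in each fibre of the Kostant-Wallach map by factoring even polynomials. We deduce complete integrability from one lemma about the cyclic subspace generated by a generic vector. This argument applies to every adjoint orbit, so it also recovers a theorem of Panyushev and Yakimova. Finally, we give a direct proof that the nilfibre has no strongly regular elements when $n>3$.
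\end{abstract}

\section{Introduction}\label{s:intro}

Kostant and Wallach proved in \cite{KW} that the Gelfand-Zeitlin functions on $\fgl(n,\C)$ are completely integrable on each regular conjugacy class. Their proof rests on the Hessenberg matrices, which form a cross-section of the moment map. Colarusso treated certain regular semisimple orbits of $\fso(n,\C)$ in \cite{Col}, and Colarusso and Evens treated all regular orbits in \cite{CE}. They showed that the orthogonal moment map has no cross-section for $n>3$, and they used instead theorems of Knop and Panyushev on spherical varieties. Panyushev and Yakimova \cite{PY} then simplified the proof of integrability and extended it to all orbits. They start from the fact that $(SO(n),SO(n-1))$ is a strong Gelfand pair, so that $SO(n-1)$ acts spherically on the flag variety. They pass between orbits by degeneration, using results on sheets and on the corank of a Hamiltonian action. Our purpose is to show that elementary linear algebra is enough to prove these theorems.

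In more detail, let $\fg_2\subset\dots\subset\fg_n=\fg$ be the standard chain with $\fg_i=\fso(i,\C)$, and let $r_i$ be the rank of $\fg_i$. The Gelfand-Zeitlin (or GZ) functions $f_{i,1},\dots,f_{i,r_i}$ are the basic invariants of $\fg_i$, pulled back to $\fg$ by orthogonal projection. Together they define the Kostant-Wallach (or KW) map $\Phi:\fg\to\C^{r_2}\times\dots\times\C^{r_n}$. The first result is Theorem 1.1 of \cite{CE}.

\begin{thm}\label{thm:surjintro} (see Theorem \ref{thm:surj})
Each point of $\C^{r_2}\times\dots\times\C^{r_n}$ is the image under $\Phi$ of a regular element of $\fg$.
\end{thm}

The proof comes down to constructing a regular element of $\fg_n$ with regular projection to $\fg_{n-1}$, when both characteristic polynomials are prescribed. If $p$ is the odd one and $q$ is the even one, we write down a solution from a factorization $q(t)-tp(t)=a(t)a(-t)$.

The second result is Theorem 1.2 of \cite{CE} for regular orbits, and is part of Theorem 5.8 of \cite{PY} in general.

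\begin{thm}\label{thm:intintro} (see Theorem \ref{thm:int})
On every adjoint orbit $\cO\subset\fg$, some $\frac12\dim\cO$ of the GZ functions form a completely integrable system. If $\cO$ is regular, this system consists of all the $f_{i,j}$ with $i\le n-1$.
\end{thm}

Our proof is independent of Theorem \ref{thm:surjintro} and works at a single point $x$ of the orbit. We conjugate $x$ so that the last basis vector generates a cyclic subspace of the largest possible dimension. We then show that a tangent vector to $\cO$ at $x$ which projects to zero in $\fg_{n-1}$ is a combination of GZ vector fields, and a dimension count completes the induction. No structure theory of orbits is needed, and there is no division into types $B$ and $D$.

An element of $\fg$ is \emph{strongly regular} if the differentials of all the GZ functions are linearly independent there. We also obtain Proposition 1.3 of \cite{CE}, without the Luna slice theorem or orbits on the flag variety.

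\begin{prop}\label{p:nilintro} (see Proposition \ref{p:nil})
If $n>3$, no element of $\Phi^{-1}(0)$ is strongly regular.
\end{prop}

Several of our ingredients come from earlier work. The induction along a chain of coisotropic actions goes back to Thimm and to Guillemin and Sternberg \cite{GS}, and it is also the framework of \cite{PY}. What we add is a direct proof of the inductive step. Cyclic subspaces are a familiar tool for the pair $(SO(n),SO(n-1))$; see Rallis and Schiffmann \cite{RS} and Nelson and Venkatesh \cite[Section 14]{NV}. The bilinear form on $\C[t]/(p)$ used below is, up to sign, that of Bhargava and Gross \cite[Section 5]{BG}. The reduction of Theorem \ref{thm:surjintro} to two consecutive algebras of the chain is taken from \cite{CE}. We do not revisit the finer results of \cite{CE} on the components of the fibres.

The plan of the paper is as follows. Section \ref{s:prelim} fixes notation and recalls standard facts. Sections \ref{s:surj}, \ref{s:int}, and \ref{s:nil} prove the three results above, and they can be read in any order. We work over $\C$ throughout.

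\section{Preliminaries}\label{s:prelim}

In this section, we record some formulas for skew-symmetric matrices and review the GZ system.

\subsection{Realization of the orthogonal Lie algebras}

Let $\beta(u,w)=u^Tw$ on $\C^n$, with standard basis $e_1,\dots,e_n$. We realize $\fg=\fso(n)$ as the skew-symmetric matrices, and $\fg_i$ as those supported in the upper left $i\times i$ corner. In \cite{CE}, the chain is obtained by successively taking stabilizers of non-isotropic vectors, so it has this form in a suitable orthonormal basis. The projection of $x\in\fg$ to $\fg_i$ with respect to the trace form is its corner $x_i$. We write $P_{x_i}$ for the characteristic polynomial of this $i\times i$ matrix.

We set
\[
\fk=\fg_{n-1},\qquad K=SO(n-1),\qquad e=e_n,\qquad x'=x_{n-1},\qquad v=xe.
\]
For $u,w\in\C^n$, let $u\wedge w=uw^T-wu^T$. The orthogonal complement of $\fk$ in $\fg$ is $\fp=\{w\wedge e: w\in\C^n\}$, and
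\begin{equation}\label{eq:wedge}
x=x'+v\wedge e,\qquad [y,u\wedge w]=yu\wedge w+u\wedge yw\quad\mbox{for } y\in\fg.
\end{equation}
In particular,
\begin{equation}\label{eq:action}
xu=x'u-\beta(u,v)e\quad\mbox{for } u\in e^\perp.
\end{equation}
The Schur complement formula and Cramer's rule give, for generic $s\in\C$,
\begin{equation}\label{eq:det}
\frac{P_x(s)}{P_{x'}(s)}=s+\beta\big((s-x')^{-1}v,v\big),\qquad
\frac{P_{x'}(s)}{P_x(s)}=\beta\big((s-x)^{-1}e,e\big).
\end{equation}
These formulas apply to a skew operator $x$ on any space with a nondegenerate symmetric form and a unit vector $e$, since $e$ is the last vector of some orthonormal basis.

We denote the centralizer of $x$ in $\fg$ by $\fz_{\fg}(x)$. Its dimension is at least $r_n=\lfloor n/2\rfloor$, and $x$ is \emph{regular} if equality holds. Since $r_n+r_{n-1}=n-1$, induction shows that a regular orbit has dimension
\begin{equation}\label{eq:count}
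\dim\fg-r_n=2(r_2+\dots+r_{n-1}).
\end{equation}

\subsection{The Gelfand-Zeitlin system}

Let $f_{i,j}(x)=\Tr(x_i^{2j})$ for $2\le i\le n$ and $1\le j\le r_i$, except that $f_{i,r_i}(x)$ is the Pfaffian of $x_i$ when $i$ is even. For fixed $i$, these functions freely generate $\C[\fg_i]^{SO(i)}$. We write $\chi_i=(f_{i,1},\dots,f_{i,r_i})$, so that $\Phi=(\chi_2,\dots,\chi_n)$. By Newton's identities, prescribing $\chi_i(x)$ amounts to prescribing $P_{x_i}$ as a monic polynomial of degree $i$ with the parity of $i$, and, if $i$ is even, prescribing the Pfaffian as a square root of $P_{x_i}(0)$.

The tangent space at $x$ to the adjoint orbit of $x$ is $[\fg,x]$. It carries the symplectic form
\begin{equation}\label{eq:omega}
\omega([y,x],[z,x])=\Tr(x[y,z])=\Tr(y[z,x]).
\end{equation}
If $\nabla f$ is the gradient of $f$ for the trace form, then $\omega$ identifies the differential of $f$ along the orbit with the Hamiltonian vector $[\nabla f(x),x]$. An \emph{integrable system} on an orbit $\cO$ is a family of $\frac12\dim\cO$ Poisson commuting functions whose differentials are independent on a dense open subset of $\cO$.

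By invariance, $\nabla f_{i,j}(x)$ lies in $\fz_{\fg_i}(x_i)$. If $y\in\fg_i$ and $z\in\fz_{\fg_k}(x_k)$ with $i\le k$, then $\Tr(x[y,z])=\Tr(x_k[y,z])=\Tr(y[z,x_k])=0$. Hence the GZ functions Poisson commute.

We will quote two classical theorems of Kostant \cite[Theorems 3 and 9]{Kos}. Neither is needed for Theorem \ref{thm:intintro}.
\begin{enumerate}
\item[(K1)] Two regular elements of $\fg_i$ with the same value of $\chi_i$ are conjugate under $SO(i)$.
\item[(K2)] The gradients $\nabla f_{i,j}(x)$, $1\le j\le r_i$, are independent if and only if $x_i$ is regular in $\fg_i$. In that case they form a basis of $\fz_{\fg_i}(x_i)$.
\end{enumerate}

\section{Surjectivity of the Kostant-Wallach map}\label{s:surj}

\subsection{Two consecutive characteristic polynomials}

We begin with a test for regularity.

\begin{lem}\label{l:reg}
Let $x\in\fso(n)$. If $\dim\C[x]u\ge n-1$ for some $u\in\C^n$, then $x$ is regular.
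\end{lem}

\begin{proof}
If $z\in\fz_{\fg}(x)$ annihilates $u$, then it annihilates $\C[x]u$. Its rank is therefore at most one, and so $z=0$ because a skew matrix has even rank. Thus $z\mapsto zu$ is injective on $\fz_{\fg}(x)$. Since $x^{2j}z$ is skew, $zu$ is orthogonal to the $r_n$ independent vectors $x^{2j}u$, $0\le 2j\le n-2$. Hence $\dim\fz_{\fg}(x)\le n-r_n\le r_n+1$. Orbits have even dimension, so (\ref{eq:count}) excludes the value $r_n+1$.
\end{proof}

\begin{prop}\label{p:pair}
Let $n\ge3$. Let $p$ be an odd and $q$ an even monic polynomial, whose degrees are $n$ and $n-1$ in some order. Then there is a regular $x\in\fg$ such that $x'$ is regular in $\fk$ and $\{P_x,P_{x'}\}=\{p,q\}$.
\end{prop}

\begin{proof}
Let $\deg p=2l+1$, so that $l\ge1$, and let $A=\C[t]/(p)$. We represent the elements of $A$ by polynomials of degree at most $2l$, and let $\lambda(b)$ be the coefficient of $t^{2l}$ in $b\in A$. Since $p$ is odd, $\bar b(t)=b(-t)$ defines an involution of $A$, and this involution preserves $\lambda$. Hence
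\[
\beta(b,c)=\lambda(b\bar c)
\]
is a symmetric form on $A$. For nonzero $b$ and $c$, we have
\begin{equation}\label{eq:deg}
\beta(b,c)=0\ \mbox{ if }\deg b+\deg c<2l,\qquad
\beta(b,c)\ne0\ \mbox{ if }\deg b+\deg c=2l.
\end{equation}
In particular, $\beta$ is nondegenerate. Multiplication by $t$ is a skew operator $y$ on $A$ with $P_y=p$. It has the cyclic vector $1$, so it is regular by Lemma \ref{l:reg}.

Suppose $p(s)\ne0$ and $h\in A$, and put $b=(s-y)^{-1}h$. Comparing coefficients of $t^{2l+1}$ shows that $(s-t)b(t)=h(t)-\lambda(b)p(t)$ in $\C[t]$. Setting $t=s$ gives
\begin{equation}\label{eq:res}
\lambda\big((s-y)^{-1}h\big)=h(s)/p(s).
\end{equation}
An even polynomial is a constant times a product of factors $(\mu-t)(\mu+t)$. We can therefore choose $a\in\C[t]$ with
\begin{equation}\label{eq:factor}
a\bar a=q-tp.
\end{equation}

First suppose that $\deg q=2l+2$. The leading terms in (\ref{eq:factor}) cancel, so $\deg a\le l$. Adjoin to $A$ a unit vector $e$ orthogonal to $A$, and let $x$ be the skew operator on $A\oplus\C e$ with $x'=y$ and $v=a$. By (\ref{eq:det}) and (\ref{eq:res}), $P_x=tp+a\bar a=q$. By (\ref{eq:action}),
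\[
x(b+\gamma e)=tb+\gamma a-\beta(b,a)e\qquad\mbox{for } b\in A,\ \gamma\in\C.
\]
It follows from (\ref{eq:deg}) that $x^j\cdot1=t^j$ for $j\le l$. From then on, the term $\gamma a$ has lower degree than $tb$. Thus the $A$-component of $x^j\cdot1$ has degree exactly $j$ for $0\le j\le 2l=n-2$, and $x$ is regular by Lemma \ref{l:reg}.

Now suppose that $\deg q=2l$. Then $\deg a=l+1\le2l$, and $a\bar a=q$ in $A$. Hence $\beta(a,a)=\lambda(q)=1$, and we may take $x=y$ and $e=a$. By (\ref{eq:det}) and (\ref{eq:res}), $P_{x'}=q$. If $l=1$, then $\fk$ is abelian and $x'$ is regular. If $l\ge2$, then $1\in a^\perp$ by (\ref{eq:deg}), and $x'$ acts on $a^\perp$ by
\[
x'b=tb-\beta(tb,a)a.
\]
By (\ref{eq:deg}) again, $(x')^j\cdot1=t^j$ for $j\le l-2$, while $(x')^{l-1}\cdot1$ has degree $l+1$. From then on, $a$ has lower degree than $tb$. Thus the vectors $(x')^j\cdot1$, $0\le j\le 2l-2$, have the distinct degrees $0,\dots,l-2,l+1,\dots,2l$. Since $\dim a^\perp=2l$, Lemma \ref{l:reg} shows that $x'$ is regular.
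\end{proof}

\subsection{Surjectivity of $\Phi$}

We now assemble consecutive steps as in the proof of Theorem 3.6 of \cite{CE}.

\begin{thm}\label{thm:surj}
For any $c=(c_2,\dots,c_n)\in\C^{r_2}\times\dots\times\C^{r_n}$, there is a regular $x\in\fg$ with $\Phi(x)=c$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=2$ being clear. Let $n\ge3$. Proposition \ref{p:pair} gives a regular $x$, with $x'$ regular, such that $P_{x'}$ and $P_x$ are the polynomials prescribed by $c_{n-1}$ and $c_n$. Exactly one of $x'$ and $x$ has even size. Conjugation by $\mathrm{diag}(-1,1,\dots,1)$ changes the sign of its Pfaffian, and preserves regularity and both characteristic polynomials. We may therefore assume that $\chi_{n-1}(x)=c_{n-1}$ and $\chi_n(x)=c_n$.

By induction, there is a regular $z\in\fk$ with $\chi_i(z)=c_i$ for $i\le n-1$. By (K1), $z=kx'k^{-1}$ for some $k\in K$. Then $kxk^{-1}$ is regular and projects to $z$, so $\Phi(kxk^{-1})=c$.
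\end{proof}

\section{Maximal vectors and complete integrability}\label{s:int}

\subsection{Maximal vectors}\label{ss:max}

Let $x\in\fg$, and let $d$ be the degree of its minimal polynomial. We call $u\in\C^n$ \emph{maximal} for $x$ if $u,xu,\dots,x^{d-1}u$ are independent. We recall two facts from the theory of the rational canonical form.

First, the vectors that are not maximal are those annihilated by a proper divisor of the minimal polynomial. They form a finite union of proper subspaces, so $x$ has a maximal vector with $\beta(u,u)=1$.

Second, if $u$ is maximal, then $\C[x]u$ has an $x$-stable complement. Indeed, choose a linear form $\varphi$ that vanishes on $x^ju$ for $j<d-1$ but not on $x^{d-1}u$, and take $\bigcap_{j<d}\ker(\varphi\circ x^j)$.

The next lemma is the heart of the proof.

\begin{lem}\label{l:key}
Suppose that $e$ is maximal for $x\in\fg$. Then every element of $[\fg,x]\cap\fp$ has the form $[y,x]$, where $y$ is an odd polynomial in $x'$.
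\end{lem}

\begin{proof}
Let $Z$ be the algebra of all $n\times n$ matrices commuting with $x$. It is closed under transposition, and it contains a projection $\rho$ onto $\C[x]e$. Moreover $Ze=\C^n$. Indeed, for any $u\in\C^n$ the map $a(x)e\mapsto a(x)u$ is well defined because $e$ is maximal, and its composition with $\rho$ lies in $Z$ and sends $e$ to $u$.

Let $w\wedge e\in[\fg,x]$. For $z\in Z$ we have $\Tr(z[\fg,x])=0$, so $\Tr(z(w\wedge e))=0$. In other words,
\begin{equation}\label{eq:sym}
\beta(zw,e)=\beta(ze,w)\quad\mbox{for all } z\in Z.
\end{equation}
Replacing $z$ by $z\rho$ does not change the right side. Hence $w-\rho w$ is orthogonal to every $z^Te$, and so $w=\rho w=a(x)e$ for some polynomial $a$. Now (\ref{eq:sym}) gives
\[
\beta(ze,w)=\beta(a(x)ze,e)=\beta(ze,a(-x)e)\quad\mbox{for all } z\in Z.
\]
Thus $w=a(-x)e$ as well, and averaging shows that $w\in\C[x^2]e$.

Let $E$ be the span of $e$ and the vectors $(x')^{2j-1}v$, $j\ge1$. Odd powers of $x'$ are skew, so these vectors are orthogonal to $v$. By (\ref{eq:action}), $x$ maps $E$ into $\C[(x')^2]v$ and maps $\C[(x')^2]v$ into $E$. Hence $w\in\C[x^2]e\subset E$. That is, $w\in yv+\C e$ with $y$ an odd polynomial in $x'$. By (\ref{eq:wedge}), $w\wedge e=yv\wedge e=[y,x]$.
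\end{proof}

\subsection{Integrability on adjoint orbits}

For $x\in\fg$, consider the span of the GZ Hamiltonian vectors,
\[
H(x)=\Span\{[\nabla f_{i,j}(x),x]:\ 2\le i\le n-1,\ 1\le j\le r_i\}\subset[\fk,x].
\]
We define $H(x')\subset[\fk,x']$ in the same way, with $\fk$ in place of $\fg$.

\begin{prop}\label{p:step}
If $e$ is maximal for $x\in\fg$, then
\[
\dim[\fg,x]-2\dim H(x)=\dim[\fk,x']-2\dim H(x').
\]
\end{prop}

\begin{proof}
Let $N=[\fg,x]\cap\fp$. The matrix $2j(x')^{2j-1}$ is the gradient of $\Tr((x')^{2j})$, which is a polynomial in $f_{n-1,1},\dots,f_{n-1,r_{n-1}}$. Therefore Lemma \ref{l:key} gives
\[
N\subset H(x)\subset[\fk,x].
\]
The projection $\fg\to\fk$ along $\fp$ sends $[y,x]$ to $[y,x']$ for $y\in\fk$. It thus maps $[\fk,x]$ onto $[\fk,x']$. It also maps $H(x)$ onto $H(x')$, since the gradients with $i=n-1$ commute with $x'$. In both cases the kernel is $N$, so
\[
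\dim[\fk,x]=\dim[\fk,x']+\dim N,\qquad \dim H(x)=\dim H(x')+\dim N.
\]
By (\ref{eq:omega}), $N$ is the $\omega$-orthogonal of $[\fk,x]$ in $[\fg,x]$. Hence
\[
\dim[\fg,x]=\dim[\fk,x]+\dim N=\dim[\fk,x']+2\dim N,
\]
and the proposition follows.
\end{proof}

\begin{thm}\label{thm:int}
Let $\cO\subset\fg$ be an adjoint orbit. Then some $\frac12\dim\cO$ of the functions $f_{i,j}$ with $i\le n-1$ form an integrable system on $\cO$. If $\cO$ is regular, then this system consists of all of them.
\end{thm}

\begin{proof}
We show by induction on $n$ that $\cO$ contains a point $x$ with $2\dim H(x)=\dim[\fg,x]$. For $n=2$, both sides are zero. Let $n\ge3$. Every element of $\cO$ has a maximal unit vector, and $SO(n)$ is transitive on unit vectors. Hence $e$ is maximal for some $x\in\cO$. Conjugation by $K$ preserves this property and moves $x'$ to any point of its $K$-orbit. By induction, we may thus assume that $2\dim H(x')=\dim[\fk,x']$. Proposition \ref{p:step} now gives the claim.

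It follows that some $\frac12\dim\cO$ of the $f_{i,j}$ with $i\le n-1$ have independent differentials along $\cO$ at $x$. Independence is a Zariski open condition and $\cO$ is irreducible, so it holds on a dense open subset of $\cO$. These functions Poisson commute, so they form an integrable system. If $\cO$ is regular, then by (\ref{eq:count}) there are only $\frac12\dim\cO$ functions $f_{i,j}$ with $i\le n-1$.
\end{proof}

\begin{rem}
If $\cO$ is regular, the point $x$ found above is strongly regular. Indeed, the $df_{n,j}(x)$ vanish on $[\fg,x]$ and are independent by (K2), while the other $df_{i,j}(x)$ are independent on $[\fg,x]$. For an arbitrary orbit, the inclusion $N\subset[\fk,x]$ says that the $K$-orbit of $x$ is coisotropic in $\cO$ whenever $e$ is maximal for $x$. This gives the remaining assertion of Theorem 5.8 of \cite{PY}, that $K$ acts coisotropically on $\cO$.
\end{rem}

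\section{The nilfibre and strongly regular elements}\label{s:nil}

In this section, we exhibit an element that commutes with both $x$ and $x'$ when $\Phi(x)=0$.

\begin{prop}\label{p:nil}
Let $n>3$. If $x\in\fg$ and $x'$ are both nilpotent, then $x$ is not strongly regular. In particular, no element of $\Phi^{-1}(0)$ is strongly regular.
\end{prop}

\begin{proof}
Since $P_x(s)=sP_{x'}(s)$, Equation (\ref{eq:det}) shows that $\beta((x')^jv,v)=0$ for all $j\ge0$. Thus $\C[x']v$ is an isotropic subspace of $\C^{n-1}$. Its orthogonal complement $U$ in $\C^{n-1}$ is $x'$-stable and has dimension at least $(n-1)/2>1$. As $x'$ is nilpotent, there are independent vectors $u,w\in U$ with $x'u=0$ and $x'w\in\C u$. Both are orthogonal to $v$, so $x$ agrees with $x'$ on them by (\ref{eq:action}). By (\ref{eq:wedge}), $u\wedge w$ is a nonzero element of $\fz_{\fk}(x')\cap\fz_{\fg}(x)$.

If $x$ were strongly regular, then by (K2) these two centralizers would be spanned by the $\nabla f_{n-1,j}(x)$ and the $\nabla f_{n,j}(x)$, respectively. These gradients would be jointly independent, so the intersection would be zero, a contradiction.
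\end{proof}

\end{document}
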